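\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,bm}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}

\def\SG{\mathcal{SG}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\bu{\bm{u}}
\def\bv{\bm{v}}
\def\bw{\bm{w}}
\def\be{\bm{e}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eop}{\hfill$\square$\vspace{0.2cm}}
\numberwithin{equation}{section}

\begin{document}
\title[Local operators and rigidity of the Laplacian]{Sobolev spaces on fractals of spectral dimension less than two: local operators and rigidity of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all differential operators on a class of fractals containing every post-critically finite self-similar set with a regular harmonic structure, other than an arc, and every generalized Sierpinski carpet of spectral dimension less than two. A linear map on smooth functions that does not enlarge supports must be a polynomial in the Laplacian with constant coefficients. No continuity of the map, and no symmetry or self-similarity of the space, is assumed. We also prove that a single Sobolev space of high order determines the Laplacian up to a constant, that every diffeomorphism is a similarity, and that smooth functions carry no nonzero local product.
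\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}
On a fractal, calculus starts from the Laplacian. Kigami's construction on post-critically finite (p.c.f.) self-similar sets, such as the Sierpinski gasket $\SG$, produces an operator $\Delta$ without using any derivative of lower order, and smoothness is then measured by the powers of $\Delta$. The books \cite{Ki1,S3} give the background, and \cite{BB,BBKT} treat the Sierpinski carpets, which are infinitely ramified.

The resulting Sobolev spaces on a p.c.f. set $K$ were introduced by Strichartz \cite{S2} in 2003. In 2019, Cao and Qiu \cite{CQ} compared the spaces $H^\sigma(K)$, which carry no boundary condition, with their Neumann and Dirichlet versions $H^\sigma_N(K)$ and $H^\sigma_D(K)$, and obtained atomic decompositions away from a sequence of critical orders. So the smooth functions, that is, the elements of $H^\infty(K)=\bigcap_{\sigma\geq0}H^\sigma(K)$, are well understood.

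It is natural to ask which differential operators act on them. On a manifold, Peetre's theorem \cite{Pe} identifies the differential operators with the linear maps on smooth functions that do not enlarge supports. This description makes sense on a fractal. It allows variable coefficients and derivatives of any kind, including kinds not yet discovered. Our main result says that it gives nothing beyond $\Delta$. Here is the statement in the setting of \cite{CQ}.

\begin{thm}\label{thm1}
Let $K$ be a connected p.c.f. self-similar set with a regular harmonic structure, and assume that $K$ is not an arc. Let $P:H^\infty(K)\to H^\infty(K)$ be a linear map with $\supp Pf\subset\supp f$ for all $f$. Then there are constants $c_0,\dots,c_n$ such that
\[P=c_0+c_1\Delta+\cdots+c_n\Delta^n.\]
\end{thm}

To our knowledge, this is new even on $\SG$. The general result, Theorem \ref{main}, uses neither self-similarity nor finite ramification. It holds for a local resistance form whose resistance metric is compact and doubling, and for any measure with a polynomial lower bound on balls, as long as no arc has interior points. In particular, it covers the standard Sierpinski carpet and all generalized carpets of spectral dimension $d_S<2$. The interval shows that arcs must be excluded, and the flat $2$-torus shows that the conclusion can fail when $d_S=2$.\\

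Our second topic is the information contained in the Sobolev spaces. All smooth metrics on a closed manifold have the same Sobolev spaces. On fractals the opposite happens, see Theorem \ref{sobolev}.

\begin{thm}\label{thm2}
Let $K$ be as in Theorem \ref{thm1}, or a generalized Sierpinski carpet with $d_S<2$, with Dirichlet form $\E$ and probability measure $\mu$. There is $\sigma_0<\infty$ with the following property. If a strongly local regular Dirichlet form $\E'$, with a probability measure $\mu'\asymp\mu$, has the same space $H^\sigma_N(K)$ for one $\sigma\geq\sigma_0$, then $\mu'=\mu$ and $\E'$ is a constant multiple of $\E$.
\end{thm}

In the same way, a homeomorphism that preserves smooth functions preserves the measure and is a similarity of the resistance metric. We also show that every differentiable local map on smooth functions is affine, that every local bilinear product vanishes, and that no system of smooth functions carries a Dirac operator. See Corollary \ref{coro}.\\

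The closest earlier results concern multiplication and composition. In 1999, Ben-Bassat, Strichartz and Teplyaev \cite{BST} proved on fractals of gasket type that the square of a nonconstant function in the domain of $\Delta$ is not in that domain. Coulhon and Rogers \cite{CR} later obtained results of this type for Sobolev spaces. In the positive direction, Strichartz \cite{S1} and Teplyaev \cite{T} constructed derivatives and gradients at individual points in 2000, and Rogers and Strichartz \cite{RS} described distributions with point support in 2010. A pseudo-differential calculus built on $\Delta$ was developed in \cite{IRS}. Thus many pointwise derivatives exist. Theorem \ref{thm1} shows that, apart from the powers of $\Delta$, they cannot be assembled into an operator that preserves smoothness.

The proof combines two features of spectral dimension less than two. The first is that harmonic functions have few jets: those of order $k$ span a space of dimension $O(k^{d_S-1})=o(k)$. Hence $P,\Delta P,\Delta^2P,\dots$ cannot stay independent on harmonic functions, and $P$ maps harmonic functions into the solutions of a finite Schr\"odinger system. The second is that almost all level sets of a function of finite energy are totally disconnected. This turns Green's formula for the system into a pointwise identity between Wronskians, which has nontrivial solutions only on arcs.

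Several ingredients adapt known ideas. The counting follows the method of Colding and Minicozzi \cite{CM} and Li \cite{Li}, with a covering in the manner of Birman and Solomjak \cite{BS}. The representation of a flux by a harmonic function goes back to Grothendieck \cite{Gr}. Topological dimension one was used to localize $1$-forms by Hinz and Teplyaev \cite{HT1}. Smooth cutoffs on fractals were first constructed by Rogers, Strichartz and Teplyaev \cite{RST}. We prove the versions that we need.

The paper is arranged as follows.

In Section 2, we describe the spaces and collect the basic estimates.

In Section 3, we state the main theorem and derive its consequences, including Theorems \ref{thm1} and \ref{thm2}. Its proof occupies the remaining sections.

In Sections 4 and 5, we construct smooth cutoffs and count harmonic jets.

In Section 6, we determine how a local operator acts on harmonic functions. In Section 7, we finish the proof.

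We write $f\lesssim g$ when $f\leq Cg$ with $C$ independent of the variables under discussion, and $f\asymp g$ when the reverse bound holds as well.

\section{Resistance forms and smooth functions}
Let $K$ be a compact metrizable space with more than one point, $\mu$ a Borel probability measure of full support, and $(\E,\F)$ a strongly local regular Dirichlet form on $L^2(K)=L^2(K,\mu)$. We write $\E(f)=\E(f,f)$. Functions are real valued unless we say otherwise.

\subsection{The resistance metric}
\begin{definition}\label{space}
Call $(K,\E,\mu)$ a doubling resistance space if the following hold.

(R1). $\F\subset C(K)$, and $R(x,y)^{-1}=\min\{\E(f):f\in\F,f(x)=1,f(y)=0\}$ defines a metric $R$ that induces the topology of $K$.

(R2). For some $d\geq1$ and all $0<s\leq r$, each $s$-separated subset of a ball $B(x,r)=\{y:R(x,y)<r\}$ has $\lesssim(r/s)^d$ points.

(R3). For some $D>0$, we have $\mu(B(x,r))\gtrsim r^D$ for $x\in K$ and $0<r\leq1$.

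An arc in $K$ is called free if it has nonempty interior in $K$.
\end{definition}

We assume (R1)--(R3) from now on, and scale $\E$ so that $K$ has diameter $1$. By (R1),
\begin{equation}\label{holder}
|f(x)-f(y)|^2\leq R(x,y)\E(f),\quad f\in\F.
\end{equation}

\noindent\textbf{Examples.} On a connected p.c.f. set with a regular harmonic structure, the standard measure satisfies $\mu(B(x,r))\asymp r^{d_H}$, see \cite{Ki1} and \cite[Proposition 2.3]{CQ}. So (R1)--(R3) hold with $d=D=d_H$, and $d_S=\frac{2d_H}{1+d_H}$. The same is true on a generalized Sierpinski carpet with $d_S<2$, where $R$ is comparable to a power of the Euclidean metric, see \cite{BB,BBKT,Ki2}. In both cases, each nonempty open set contains a homeomorphic copy of $K$. Hence $K$ has no free arc unless it is itself an arc.\vspace{0.2cm}

Let $\Gamma(f,g)$ be the energy measure, normalized by $\Gamma(f,g)(K)=\E(f,g)$, and put $\Gamma(f)=\Gamma(f,f)$. The space $\F$ is an algebra, and $\Gamma$ obeys the Cauchy--Schwarz inequality, the Leibniz rule and the chain rule \cite[Section 3.2]{FOT}. We also need the following fact \cite[Theorem 4.3.8]{CF}:
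\begin{equation}\label{eid}
\Gamma(f)\big(f^{-1}(N)\big)=0\quad\text{for $f\in\F$ and each Borel set $N\subset\mathbb R$ of measure zero.}
\end{equation}
In particular, energy measures have no atoms, and $\Gamma(f,\cdot)=\Gamma(g,\cdot)$ on any Borel set where $f-g$ is constant. So $f\vee g$ and $f\wedge g$ have energy at most $\E(f)+\E(g)$, and $\Gamma((f\vee s)\wedge t,\cdot)=1_{\{s\leq f\leq t\}}\Gamma(f,\cdot)$.

Estimates like the next ones are standard, compare \cite{BCK,Ki2}. Throughout the paper,
\[a=\frac1{2D+2},\qquad \|f\|_{(\lambda)}^2=\E(f)+\lambda\|f\|^2_{L^2}.\]

\begin{lemma}\label{basic}
(a). For $x\in K$ and $r>0$, there is $\chi_{x,r}\in\F$ with values in $[0,1]$, equal to $1$ on $B(x,r)$ and to $0$ outside $B(x,2r)$, such that $\E(\chi_{x,r})\lesssim1/r$.

(b). There is $A\geq4$ such that $|f(x)-f(y)|^2\leq4r\,\Gamma(f)(B(x,Ar))$ for $f\in\F$ and $y\in B(x,r)$.

(c). $K$ is connected and locally connected.

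(d). $\|f\|_\infty\lesssim\lambda^{-a}\|f\|_{(\lambda)}$ for $f\in\F$ and $\lambda\geq1$.
\end{lemma}

\textit{Proof.} (a). For $y\neq z$, let $g$ be the minimizer defining $R(y,z)$, and let $g_{yz}=(0\vee(2g-\frac12))\wedge1$. By (\ref{holder}), $g_{yz}$ is $1$ on $B(y,R(y,z)/16)$ and $0$ on $B(z,R(y,z)/16)$, and $\E(g_{yz})\leq4/R(y,z)$. Cover $B(x,r)$ by boundedly many balls of radius $r/16$ with centers $y\in B(x,r)$. For each $j\geq1$, cover $B(x,2^{j+1}r)\setminus B(x,2^jr)$ by boundedly many balls of radius $2^{j-5}r$ with centers $z$ in this annulus. Then $\max_y\min_zg_{yz}$ has the required values, and its energy is $\lesssim\sum_j2^{-j}/r$. An empty minimum is read as $1$.

(b). After scaling and truncation, we may assume $f(x)=0$, $f(y)=1$ and $0\leq f\leq1$. With $\chi=\chi_{x,Ar/4}$,
\[1/r\leq\E(\chi f)\leq2\Gamma(f)(B(x,Ar))+2\E(\chi).\]
The last term is at most $1/(2r)$ if $A$ is large.

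(c). By taking maxima in (a), any two disjoint compact sets are separated by a function in $\F$ that is $1$ on one and $0$ on the other. So (b) and (\ref{eid}) show that no partition of $\overline{B(x,Ar)}$ into two compact sets separates $x$ from a point of $B(x,r)$. Thus $B(x,r)$ lies in one component of $\overline{B(x,Ar)}$, for all $x$ and $r$. Both claims follow.

(d). Averaging (\ref{holder}) over $y\in B(x,r)$ gives $|f(x)|^2\lesssim r\E(f)+r^{-D}\|f\|_{L^2}^2$. Take $r=\lambda^{-2a}$.\eop

By (c), components of open sets are open, and connected open sets are arcwise connected \cite[Chapter VIII]{N}.

\begin{lemma}\label{level}
For $\phi\in\F$, the set $\{\phi=t\}$ is totally disconnected for almost every $t\in\mathbb R$.
\end{lemma}

\textit{Proof.} Let $\psi\in\F$, and cover $K$ by the balls $B(z,r)$ with $z$ in a maximal $r$-separated set. By Lemma \ref{basic} (b) and (R2), the area of $(\phi,\psi)(K)\subset\mathbb R^2$ is at most
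\[16r\sum_z\Gamma(\phi)(B(z,Ar))^{1/2}\,\Gamma(\psi)(B(z,Ar))^{1/2}\lesssim r\,\E(\phi)^{1/2}\E(\psi)^{1/2}.\]
So this area is zero. By Fubini's theorem, for almost every $t$ the set $\psi(\{\phi=t\})$ is null, and then $\psi$ is constant on each component of $\{\phi=t\}$. Now let $\psi$ run through a countable family that separates points.\eop

\subsection{Smooth functions and Sobolev spaces}
Let $U\subset K$ be open. Denote by $\F_0(U)$ the functions in $\F$ vanishing outside $U$, and by $\F_c(U)$ those with compact support in $U$. Let $\F_{loc}(U)$ consist of the functions $f$ on $U$ with $\chi f\in\F$ for all $\chi\in\F_c(U)$. Energy measures extend to $\F_{loc}(U)$ by locality.

\begin{definition}
(a). For $f\in\F_{loc}(U)$ and $u\in C(U)$, write $\Delta f=u$ if $\E(f,\varphi)=-\int u\varphi\,d\mu$ for all $\varphi\in\F_c(U)$. Call $f$ harmonic if $\Delta f=0$.

(b). Let $C^0(U)=C(U)$, $C^{m+1}(U)=\{f:\Delta f\in C^m(U)\}$ and $C^\infty(U)=\bigcap_mC^m(U)$. Functions in $C^\infty(U)$ are called smooth, and $C_c^\infty(U)$ denotes those with compact support in $U$. Put
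\[\|f\|_{m,U}=\max_{j\leq m}\sup_U|\Delta^jf|,\qquad\|f\|_m=\|f\|_{m,K}.\]

(c). Let $L\geq0$ be the self-adjoint operator of $(\E,\F)$, and let $H^\sigma_N(K)=(I+L)^{-\sigma/2}L^2(K)$.
\end{definition}

Since $H^1_N(K)=\F\subset C(K)$, we have continuous inclusions
\begin{equation}\label{incl}
H^{2m+1}_N(K)\subset C^m(K)\subset H_N^{2m}(K).
\end{equation}
So $C^\infty(K)=\bigcap_\sigma H^\sigma_N(K)$. By (\ref{holder}), $L$ has compact resolvent and its kernel consists of the constants.

If $f\in C^1(U)$ and $\chi\in\F_c(U)$, then testing with $\chi^2f$ gives the Caccioppoli identity
\begin{equation}\label{cacc}
\E(\chi f)=\int f^2\,d\Gamma(\chi)-\int\chi^2f\Delta f\,d\mu.
\end{equation}

Let $B=B(x,r)$ with $r\leq\frac14$. As $K$ is connected, some point is at distance exactly $r$ from $x$. Hence $\|f\|_\infty^2\leq2r\E(f)$ on $\F_0(B)$, which is a Hilbert space under $\E$. For a bounded $u\in C(B)$, define $G_Bu\in\F_0(B)$ by $\E(G_Bu,\varphi)=\int u\varphi\,d\mu$ for all $\varphi\in\F_0(B)$. Then
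\begin{equation}\label{green}
\Delta G_Bu=-u\text{ on }B,\qquad\|G_Bu\|_\infty\leq2r\|u\|_\infty.
\end{equation}
If a polynomial $q$ has lowest term $c\,t^j$, then $q(\Delta)(-G_B)^j1=c$ on $B$. So $q$ is determined by the action of $q(\Delta)$ on the smooth germs in any nonempty open set.

\begin{lemma}\label{system}
Let $B=B(x,r)$ with $r\leq\frac14$, and let $Q$ be a continuous $\ell\times\ell$ matrix function on $B$ of operator norm at most $1/(8r)$.

(a). The equation $\Delta\bv=Q\bv$ has $\ell$ solutions on $B$ whose values are linearly independent at every point.

(b). The functions in $\F_0(B)^\ell$ that solve this equation on $B$ minus a finite set are dense in $\F_0(B)^\ell$.
\end{lemma}

\textit{Proof.} (a). For $\be\in\mathbb R^\ell$, the equation $\bv=\be-G_B(Q\bv)$ is solved by a Neumann series, with $\|\bv-\be\|_\infty\leq|\be|/3$. So the linear map $\be\mapsto\bv(y)$ is invertible for each $y\in B$.

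(b). The form $\E(\bv,\bw)+\int Q\bv\cdot\bw\,d\mu$ is bounded and coercive, so it defines an isomorphism of $\F_0(B)^\ell$ onto its dual. Finite combinations of point evaluations are dense in the dual, and their preimages have the stated property.\eop

\section{The rigidity theorem and its consequences}
\subsection{Local operators}
\begin{definition}
Let $U\subset K$ be open and $0\leq m\leq\infty$. A local operator of class $m$ on $U$ is a linear map $P:\mathcal A\to C^m(U)$, defined on a linear space $C_c^\infty(U)\subset\mathcal A\subset C^\infty(U)$, such that $Pf$ vanishes on every open set where $f$ vanishes.
\end{definition}

\begin{theorem}\label{main}
Let $(K,\E,\mu)$ be a doubling resistance space, and let $U\subset K$ be a connected open set containing no free arc.

(a). Every local operator of class $\infty$ on $U$ equals $q(\Delta)$ for a polynomial $q$ with constant coefficients.

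(b). For each $k$ there is $m<\infty$, depending only on $k$ and $(K,\E,\mu)$, such that the same holds for every local operator $P$ of class $m$ satisfying $\|Pf\|_0\lesssim\|f\|_k$ on $C^\infty_c(U)$.
\end{theorem}

The proof is given in Sections 4 to 7. We first draw the consequences.\vspace{0.2cm}

\textit{Proof of Theorem \ref{thm1}.} Let $V_0$ be the finite boundary of $K$. The space $H^\infty(K)$ consists of the functions $f$ that are smooth on $K\setminus V_0$ and for which each $\Delta^jf$, $j\geq0$, extends to a function in $\F$. For each component $U$ of $K\setminus V_0$, Theorem \ref{main} gives a polynomial $q_U$ with $Pf=q_U(\Delta)f$ on $U$, and hence on $\overline U$.

Let $p\in V_0$, and let $G$ be the Green's operator with Dirichlet condition on $V_0$. The function $f=(-G)^j1$ has $\Delta^if(p)=\delta_{ij}$. So $q_U$ is the same for all $U$ with $p\in\overline U$. If $O$ is a connected open set with $O\cap V_0=\{p\}$, then every $U$ that meets $O$ has $p$ in its closure. Therefore $P$ is given by a single polynomial near each point of $K$. Since $K$ is connected, the theorem follows.\eop

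\subsection{Sobolev spaces determine the Laplacian}
Part (a) below contains Theorem \ref{thm2}.

\begin{theorem}\label{sobolev}
Let $(K,\E,\mu)$ be a doubling resistance space with no free arc.

(a). There is $\sigma_0<\infty$ with the following property. Let $\mu'\asymp\mu$ be a probability measure and $\E'$ a strongly local regular Dirichlet form on $L^2(K,\mu')$. If $(\E',\mu')$ and $(\E,\mu)$ have the same space $H_N^\sigma(K)$ for some $\sigma\geq\sigma_0$, then $\mu'=\mu$ and $\E'=c\,\E$ for some $c>0$.

(b). Let $\Theta$ be a homeomorphism of $K$ onto a doubling resistance space $(K',\E',\mu')$ with $C^\infty(K')\circ\Theta=C^\infty(K)$. Then $\Theta$ carries $\mu$ to $\mu'$ and multiplies all resistance distances by one constant.
\end{theorem}

\textit{Proof.} Let $L'$ be the operator of $(\E',\mu')$. It does not enlarge supports, and $L'1=0$.

(a). Take $m$ from Theorem \ref{main} (b) for $k=2$, and let $\sigma_0=2m+3$. By the closed graph theorem and interpolation, the two Sobolev scales agree, with equivalent norms, at all orders in $[0,\sigma]$. By (\ref{incl}), $L'$ maps $C^\infty(K)$ into $C^m(K)$, and
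\[\|L'f\|_0\lesssim\|L'f\|_{H^1_N}\lesssim\|f\|_{H^3_N}\lesssim\|f\|_{2,K}.\]
Hence $L'=q(L)$ on $C^\infty(K)$ for a polynomial $q$. Let $\varphi_i$ be an orthonormal basis of eigenfunctions of $L$, with eigenvalues $\lambda_i\to\infty$. Since $L':H^2_N(K)\to L^2(K)$ is bounded, $|q(\lambda_i)|\lesssim1+\lambda_i$. Also $q(0)=0$. Thus $q(t)=ct$, and $c>0$ because $L'$ is nonnegative and unbounded.

Each nonconstant $\varphi_i$ is now an eigenfunction of $L'$ with nonzero eigenvalue, so $\int\varphi_i\,d\mu'=0=\int\varphi_i\,d\mu$. The $\varphi_i$ span a dense subspace of $\F$, and so of $C(K)$. Hence $\mu'=\mu$, and then $L'=cL$.

(b). Identify $K'$ with $K$ by $\Theta$. Theorem \ref{main} (a), applied to both structures, gives $L'=q(L)$ and $L=q'(L')$ on $C^\infty(K)$. Then $q'\circ q$ is the identity, so $q(t)=ct$ with $c>0$. As in (a), $\mu'=\mu$ and $\E'=c\,\E$.\eop

\noindent\textbf{Remark.} Necessarily $\sigma_0>2$, since replacing $\mu$ by a comparable measure does not change $H_N^2(K)$. We do not determine the smallest $\sigma_0$.

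\subsection{Nonlinear maps and systems}
A possibly nonlinear map is called local if its value on any open set depends only on the restrictions of its arguments to that set.

\begin{corollary}\label{coro}
Let $(K,\E,\mu)$ be a doubling resistance space with no free arc.

(a). Let $\mathcal N:C^\infty(K)\to C^\infty(K)$ be local. Assume that for each $u$ there is a linear map $P_u$ of $C^\infty(K)$ into itself with $\frac{d}{dt}\big|_{t=0}\mathcal N(u+tf)(x)=P_uf(x)$ for all $f$ and $x$. Then $\mathcal N(u)=\mathcal N(0)+q(\Delta)u$ for a polynomial $q$.

(b). Every local bilinear map $C^\infty(K)\times C^\infty(K)\to C^\infty(K)$ is zero.

(c). No local linear operator $\mathcal D$ on $C^\infty(K)\otimes\mathbb C^n$ is symmetric in $L^2$ and satisfies $\mathcal D^2=-\Delta$.
\end{corollary}

\textit{Proof.} (a). Each $P_u$ is local, so $P_u=q_u(\Delta)$. If $u=u'$ on some nonempty open set, then $q_u=q_{u'}$. By Proposition \ref{cutoff} below, some smooth $u'$ equals $u$ near one point and $0$ near another. So $q_u=q_0$, and we integrate along $t\mapsto tu$.

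(b). With the first argument $u$ fixed, the map is $q_u(\Delta)$. As in (a), $q_u=q_0=0$.

(c). Applying Theorem \ref{main} to the real and imaginary parts of the entries gives $\mathcal D=q(L)$ for a matrix polynomial $q$. The relations $q(t)^*=q(t)$ and $q(t)^2=tI$ hold at all eigenvalues of $L$, and hence for all real $t$. This is impossible at $t=-1$.\eop

The Dirac operators of \cite{HT2} involve $L^2$ differential forms, so they do not fall under (c).

\section{Smooth cutoffs}
Multiplication by a cutoff function destroys smoothness, so we localize by spectral multipliers instead. Let $\F^*\supset L^2(K)$ be the dual of $\F$. We say that $T\in\F^*$ vanishes on $U$ if it annihilates $\F_c(U)$. For $\psi\in C_c^\infty(\mathbb R)$ and $\lambda\geq1$, the spectral theorem and (\ref{incl}) give
\begin{equation}\label{bern}
\|\psi(L/\lambda)T\|_k\lesssim\lambda^{k+1}\|T\|_{\F^*}.
\end{equation}
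In this section, constants may depend on $\psi$, $\delta$ and the integers $j,k,N$, but not on $x$, $r$ or $\lambda$.

\begin{lemma}\label{offdiag}
Let $\psi\in C_c^\infty(\mathbb R)$, $\delta>0$, $N\geq1$ and $\lambda\geq1$. If $T\in\F^*$ vanishes on $B(x,\delta\lambda^{-a})$, then $|\psi(L/\lambda)T(x)|\lesssim\lambda^{-N}\|T\|_{\F^*}$.
\end{lemma}

\textit{Proof.} Extend $\E$ bilinearly to complex functions, and let $z\notin\mathbb R$ range over a bounded set. By the spectral theorem, $(L-\lambda z)^{-1}$ maps the dual of $(\F,\|\cdot\|_{(\lambda)})$ into this space with norm $\lesssim|\operatorname{Im}z|^{-1}$. Let $u=(L-\lambda z)^{-1}T$. Put $r=\delta\lambda^{-a}$, $\chi_0=1$ and $\chi_i=\chi_{x,4^{-i}r}$. For $i\geq1$ and $v\in\F$, we have $\langle T,\chi_iv\rangle=0$, so
\[\langle(L-\lambda z)(\chi_iu),v\rangle=\E(\chi_iu,v)-\E(u,\chi_iv)=\int u\,d\Gamma(\chi_i,v)-\int v\,d\Gamma(u,\chi_i).\]
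On the right we may replace $u$ by $\chi_{i-1}u$. Since $\E(\chi_i)\lesssim\lambda^a$ for each fixed $i$, Lemma \ref{basic} (d) gives
\[\|\chi_iu\|_{(\lambda)}\lesssim|\operatorname{Im}z|^{-1}\lambda^{-a/2}\|\chi_{i-1}u\|_{(\lambda)}.\]
After $n$ steps, $|u(x)|\lesssim|\operatorname{Im}z|^{-n-1}\lambda^{-na/2}\|T\|_{\F^*}$. The Helffer--Sj\"ostrand formula \cite[Chapter 2]{D} reads
\[\psi(L/\lambda)=\frac\lambda\pi\int_{\mathbb C}\bar\partial\tilde\psi(z)\,(L-\lambda z)^{-1}\,d^2z,\]
where $\tilde\psi$ is a compactly supported extension of $\psi$ with $|\bar\partial\tilde\psi(z)|\lesssim|\operatorname{Im}z|^{n+1}$. Choose $n$ with $na/2\geq N+1$.\eop

Fix $\Phi\in C_c^\infty(-2,2)$ with $0\leq\Phi\leq1$ and $\Phi=1$ on $[-1,1]$. Write $\Phi_\lambda=\Phi(L/\lambda)$, so that $\Phi_{2\lambda}\Phi_\lambda=\Phi_\lambda$.

\begin{lemma}\label{approx}
Let $\delta>0$, $N\geq1$, $\lambda\geq1$ and $B=B(x,\delta\lambda^{-a})$. If $w\in L^2(K)$ agrees on $B$ with $u\in C^{N+1}(B)$, then
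\[|\Phi_\lambda w(x)-u(x)|\lesssim\lambda^{-N}\big(\|w\|_{L^2}+\|u\|_{N+1,B}\big).\]
\end{lemma}

\textit{Proof.} Let $r=\delta\lambda^{-a}$ and $\chi=\chi_{x,r/4}$. By Lemma \ref{offdiag}, we may replace $w$ by $\chi u\in\F$. With $\psi(s)=\Phi(s/2)-\Phi(s)$,
\[\chi u-\Phi_\lambda(\chi u)=\sum_{\kappa=\lambda,2\lambda,4\lambda,\dots}\psi(L/\kappa)(\chi u),\]
where the series converges in $\F$, and hence uniformly. Put $u_j=(-\Delta)^ju$ and $T_j=L(\chi u_j)-\chi u_{j+1}$ for $j\leq N$. Then $T_j$ vanishes on $B(x,r/4)$, and $\|T_j\|_{\F^*}\lesssim\lambda\|u\|_{N+1,B}$ by (\ref{cacc}). The functions $\psi_j(s)=s^{-j}\psi(s)$ belong to $C_c^\infty(\mathbb R)$, and
\[\psi(L/\kappa)(\chi u)=\kappa^{-N-1}\psi_{N+1}(L/\kappa)(\chi u_{N+1})+\sum_{j=0}^N\kappa^{-j-1}\psi_{j+1}(L/\kappa)T_j.\]
By (\ref{bern}) and Lemma \ref{offdiag}, the value at $x$ is $\lesssim\kappa^{-N}\|u\|_{N+1,B}$ in modulus. Now sum over $\kappa$.\eop

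\begin{proposition}\label{cutoff}
Let $r\leq1$ and $u\in C^\infty(B(x,r))$. There is $\tilde u\in C_c^\infty(B(x,r/2))$ with $\tilde u=u$ on $B(x,r/8)$ and
\[\|\tilde u\|_k\lesssim r^{-(k+1)/a}\|u\|_{k+3,B(x,r/4)}\quad\text{for all }k\geq0.\]
\end{proposition}

\textit{Proof.} Let $\varepsilon=r/4$, $F=\{x\}\cup(K\setminus B(x,r/2))$ and $\lambda_l=2^l\varepsilon^{-1/a}$ for $l\geq0$. Let $W_l$ be the open neighbourhood of $F$ of radius $\frac\varepsilon2(1+2^{-la})$. With $\delta=(1-2^{-a})/2$, we have $B(y,\delta\lambda_l^{-a})\subset W_l$ for $y\in W_{l+1}$. Define $v=u$ on $B(x,r/4)$ and $v=0$ on the rest of $W_0$. These two pieces are open and disjoint, so $v\in C^\infty(W_0)$.

Starting from $u_{-1}=0$, set
\[w_l=1_{W_l}v+1_{K\setminus W_l}u_{l-1},\qquad u_l=\Phi_{\lambda_l}w_l.\]
By induction, $\|w_l\|_{L^2}\leq(l+1)\|v\|_{0,W_0}$. So Lemma \ref{approx} gives
\[\sup_{W_{l+1}}|u_l-v|\lesssim(l+1)\lambda_l^{-k-2}\|v\|_{k+3,W_0}.\]
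Since $\Phi_{\lambda_{l+1}}u_l=u_l$, we have $u_{l+1}-u_l=\Phi_{\lambda_{l+1}}\big(1_{W_{l+1}}(v-u_l)\big)$. By (\ref{bern}),
\[\|u_{l+1}-u_l\|_k\lesssim(l+1)\lambda_l^{-1}\|v\|_{k+3,W_0},\qquad\|u_0\|_k\lesssim\lambda_0^{k+1}\|v\|_{0,W_0}.\]
Thus $u_l$ converges in every $C^k(K)$. The limit $\tilde u$ satisfies the estimate, and equals $v$ on the $\varepsilon/2$-neighbourhood of $F$.\eop

\begin{lemma}\label{landau}
For $f\in C^{j+2}(K)$ and $r\leq1$,
\[|\Delta^jf(x)|\lesssim r^{-(j+1)/a}\sup_{B(x,r)}|f|+r\|f\|_{j+2}.\]
\end{lemma}

\textit{Proof.} Let $\lambda=r^{-1/a}$, so that $\lambda^{-1}\leq r$. By Lemma \ref{approx}, $|\Delta^jf(x)-\Phi_\lambda\Delta^jf(x)|\lesssim r\|f\|_{j+2}$. Also $\Phi_\lambda\Delta^jf=\lambda^j\psi(L/\lambda)f$ with $\psi(s)=(-s)^j\Phi(s)$. Apply (\ref{bern}) to $1_{B(x,r)}f$, and Lemma \ref{offdiag} to the rest of $f$.\eop

\section{Counting harmonic jets}
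In this section, we bound the number of independent harmonic functions that vanish to order at most $k$ at a point. Let
\[\theta=\frac{d-1}{d+1}<1.\]
In the examples of Section 2, $\theta=d_S-1$.

\begin{theorem}\label{count}
There is $C_*$, depending only on $(K,\E)$, with the following property. Let $k\geq1$, and let $(\mathcal V,|\cdot|)$ be a finite dimensional normed space of harmonic functions on a neighbourhood of $x$. Suppose that for some $c>0$ and all small $r$,
\[\sup_{B(x,r)}|h(y)|\geq c\,r^k|h|\quad\text{for all }h\in\mathcal V.\]
Then $\dim\mathcal V\leq C_*k^\theta$.
\end{theorem}

\textit{Proof.} Let $\mathcal V_0=\{h\in\mathcal V:h(x)=0\}$ and $n=\dim\mathcal V_0$. Fix a basis of $\mathcal V_0$, and let $\det(\Omega)$ be the determinant of the quadratic form $h\mapsto\Gamma(h)(\Omega)$ on $\mathcal V_0$. By Lemma \ref{basic} (b), there is $c'>0$ with
\begin{equation}\label{lower}
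\det(B(x,r))\geq c'r^{2kn}\quad\text{for all small }r.
\end{equation}

\textit{Claim: There is $C$, depending only on $(K,\E)$, such that for all small $r$ and all integers $N\geq1$,}
\[\det(B(x,r/4))\leq2^{CN^{1+\theta}-Nn}\det(B(x,r)).\]

Iterating the Claim and comparing with (\ref{lower}) gives $Nn\leq4kn+CN^{1+\theta}$. The choice $N=\lceil5k\rceil$ yields $n\lesssim k^\theta$, which is the theorem. We prove the Claim in three steps.

\textit{Step 1: A covering.} Let $\phi=\chi_{x,r/4}$ and $\tau=\varepsilon N^{-2}$, where $\varepsilon>0$ is fixed below. Define
\[\rho(y)=\max\{s\in(0,r]:s\,\Gamma(\phi)(B(y,A^2s))\leq\tau\}.\]
The maximum exists by left continuity, and $\rho$ is bounded away from $0$. Inclusion of balls shows that $|\rho(y)-\rho(y')|\leq A^{-2}R(y,y')$. Let $Z$ be a maximal subset of $B(x,r/2)$ such that $R(z,z')\geq\rho(z)\wedge\rho(z')$ for distinct $z,z'\in Z$. The balls $B_z=B(z,\rho(z))$ cover $B(x,r/2)$.

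Put $B_z^*=B(z,A\rho(z))$. If $y\in B_z^*$, then $\frac23\rho(y)\leq\rho(z)\leq2\rho(y)$. So by (R2), each point lies in at most $C_0$ of the balls $B_z^*$, with $C_0$ independent of $\tau$. Fix $\varepsilon=\min\{1/(256A),1/(32C_0)\}$. Lemma \ref{basic} (b) then gives
\begin{equation}\label{osc}
|\phi-\phi(z)|\leq(4A\tau)^{1/2}\leq1/(8N)\quad\text{on }B_z^*.
\end{equation}

\textit{Step 2: The size of $Z$.} Let $n_j$ be the number of $z\in Z$ with $2^{-j-1}r<\rho(z)\leq2^{-j}r$. By (R2), $n_j\lesssim2^{jd}$. If $j\geq1$ and $s=2^{1-j}r$, each such $z$ has $s\,\Gamma(\phi)(B(z,A^2s))>\tau$, and these balls have bounded overlap. So $n_j\lesssim s\E(\phi)/\tau\lesssim2^{-j}N^2$. Therefore
\[\#Z\lesssim\sum_{j\geq0}\min\{2^{jd},2^{-j}N^2\}\lesssim N^{2d/(d+1)}=N^{1+\theta}.\]

\textit{Step 3: Decay across layers.} Let $\Omega_0=B(x,r)$, and for $1\leq i\leq N$ let
\[\Omega_i=\{N\phi\geq i\},\quad Y_i=\{i-\tfrac12\leq N\phi\leq i\},\quad\eta_i=\big(0\vee(2N\phi-2i+1)\big)\wedge1.\]
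Let $Z_i=\{z\in Z:B_z\cap Y_i\neq\emptyset\}$. By (\ref{osc}), the sets $Z_i$ are disjoint, and $B^*_z\subset\Omega_{i-1}\cap B(x,r/2)$ for $z\in Z_i$. Suppose that $h\in\mathcal V_0$ vanishes on $Z_i$. By (\ref{cacc}) and Lemma \ref{basic} (b),
\[\begin{aligned}
\Gamma(h)(\Omega_i)&\leq\E(\eta_ih)=4N^2\int_{Y_i}h^2\,d\Gamma(\phi)\leq16N^2\sum_{z\in Z_i}\rho(z)\,\Gamma(\phi)(B_z)\,\Gamma(h)(B_z^*)\\
&\leq16\varepsilon C_0\,\Gamma(h)(\Omega_{i-1})\leq\tfrac12\Gamma(h)(\Omega_{i-1}).
\end{aligned}\]
Thus the form of $\Omega_i$ is at most that of $\Omega_{i-1}$ on $\mathcal V_0$, and at most half of it on a subspace of codimension at most $\#Z_i$. By the min-max principle, $\det(\Omega_i)\leq2^{\#Z_i-n}\det(\Omega_{i-1})$. Multiply these inequalities, and use $B(x,r/4)\subset\Omega_N$ and Step 2. The Claim follows.\eop

\section{Local operators on harmonic functions}
Let $P$ be a local operator of class $m$ on $U$, and let $O\subset U$ be open. By Proposition \ref{cutoff}, each $f\in C^\infty(O)$ agrees near any given point with some $\tilde f\in C_c^\infty(U)$. We set $Pf=P\tilde f$ near that point. By locality, this defines linear maps $C^\infty(O)\to C^m(O)$ that commute with restrictions and agree with the original $P$. From now on, a local operator means such a family of maps.

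\begin{definition}
Let $k\geq1$ be an integer. Say that $P$ has order $k$ on an open set $V\subset U$ if
\[|Pf(y)|\lesssim r^{-k}\|f\|_{k,B(y,r)}\]
whenever $r\leq\frac14$, $B(y,r)\subset V$ and $f\in C^\infty(B(y,r))$.
\end{definition}

The next lemma is Peetre's argument \cite{Pe}.

\begin{lemma}\label{peetre}
Let $P$ be a local operator of class $0$ on $U$. Each nonempty open subset of $U$ contains a nonempty open set on which $P$ has finite order.
\end{lemma}

\textit{Proof.} By Proposition \ref{cutoff}, it suffices to find a nonempty open subset $V$ and $k$ with $\|Pf\|_0\lesssim\|f\|_k$ on $C_c^\infty(V)$. Suppose that there is none. Take disjoint nonempty open sets $V_1,V_2,\dots$ in a compact part of the given set, and $f_n\in C_c^\infty(V_n)$ with $\|f_n\|_n\leq2^{-n}$ and $\|Pf_n\|_0\geq n$. Then $f=\sum_nf_n\in C_c^\infty(U)$ and $Pf=Pf_n$ on $V_n$. So $Pf$ is unbounded on a compact set, a contradiction.\eop

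The aim of this section is the following proposition.

\begin{proposition}\label{key}
For each $k$ there is $m(k)<\infty$ with the following property. Let $P$ be a local operator of class $m(k)$ that has order $k$ on an open set $V$ containing no free arc. Then for every harmonic function $h$ on an open subset of $V$,
\begin{equation}\label{keyeq}
Ph=h\cdot P1,\qquad\Delta Ph=h\cdot\Delta P1.
\end{equation}
\end{proposition}

To treat the two identities together, fix $i\in\{0,1\}$, and put $P_0=I$ and $P_j=\Delta^{i+j-1}P$ for $j\geq1$, as far as the class of $P$ allows. We must show that $P_1h=h\cdot P_11$. Both sides are continuous, and the hypotheses pass to open subsets of $V$. So it is enough to prove this, for all $h$, on some nonempty open subset of $V$. We may therefore shrink $V$ freely.

\subsection{A closed system}
\begin{lemma}\label{closed}
Let $m(k)$ be large enough. After shrinking $V$, there is $n\geq0$ such that the vector $\bu(h)=(P_0h,\dots,P_nh)^T$ has the following properties.

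(a). There are harmonic functions $h_0,\dots,h_n$ on $V$ such that the matrix $M$ with columns $\bu(h_0),\dots,\bu(h_n)$ is invertible at every point of $V$.

(b). There is a bounded continuous matrix function $Q$ on $V$ such that $\Delta\bu(h)=Q\bu(h)$ for every harmonic function $h$ on an open subset of $V$.

(c). $P_0,\dots,P_n$ have finite order on $V$.
\end{lemma}

\textit{Proof.} Since $\theta<1$, we can choose $n_0\geq1$ with
\begin{equation}\label{n0}
n_0+1>C_*\big(k+(n_0+1)/a\big)^\theta.
\end{equation}
Let $m(k)=n_0+2$. For $x\in V$, regard $h\mapsto P_jh(x)$ as a functional on the harmonic germs at $x$.

\textit{Claim: The functionals with $0\leq j\leq n_0$ are linearly dependent at each $x\in V$.}

Otherwise, there is an $(n_0+1)$-dimensional space $\mathcal V$ of harmonic functions near $x$ on which $|h|=\max_{j\leq n_0}|P_jh(x)|$ is a norm. Applying Proposition \ref{cutoff} to a basis, we get a linear map $h\mapsto\tilde h\in C_c^\infty(V)$ with $\tilde h=h$ on a fixed neighbourhood of $x$. As $\mathcal V$ is finite dimensional, $\|P\tilde h\|_{n_0+2}\lesssim|h|$. For small $r$, Lemma \ref{landau} applied to $P\tilde h$, together with the order of $P$, gives
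\[|h|\lesssim r^{-k-(n_0+1)/a}\sup_{y\in B(x,2r)}|h(y)|+r|h|,\]
with a constant independent of $r$ and $h\in\mathcal V$. The last term is absorbed when $r$ is small. Now Theorem \ref{count} contradicts (\ref{n0}), and the Claim is proved.

Let $n(x)$ be the largest integer such that the functionals with $j\leq n(x)$ are independent at $x$. Then $0\leq n(x)<n_0$. Take a point where $n(x)$ attains its maximum $n$. By continuity, (a) holds on a neighbourhood of this point, which we take as $V$. Then $n(x)=n$ on $V$, so at each point the functional of $P_{n+1}$ is a combination of the preceding ones. Since $\Delta P_0h=0$ and $\Delta P_jh=P_{j+1}h$ for $j\geq1$, we get $\Delta\bu(h)=Q\bu(h)$ with $Q$ independent of $h$. Moreover $Q=(\Delta M)M^{-1}$ is continuous. Shrinking $V$ again makes $Q$ bounded and, by Lemma \ref{peetre}, gives (c).\eop

If $n=0$, then $P_1h(x)$ is a multiple of $h(x)$ with a factor independent of $h$, which is what we want. It remains to show that $n\geq1$ forces a free arc.

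\subsection{A pointwise identity for Wronskians}
For $\bu,\bv\in\F_{loc}(O)^{n+1}$ and $\phi\in\F$, define the signed measure
\[\omega(\bu,\bv;\phi)=\sum_{j=0}^n\big(v_j\,\Gamma(u_j,\phi)-u_j\,\Gamma(v_j,\phi)\big)\]
on the compact subsets of $O$. We use the same notation for scalar functions. If $\phi\in\F_c(O)$, its total mass is $\E(\bu,\phi\bv)-\E(\bv,\phi\bu)$. Call $\bv$ an \textit{adjoint solution} if $\Delta\bv=Q^T\bv$. For a harmonic function $h$ and an adjoint solution $\bv$ on $O\subset V$, we thus have Green's formula
\begin{equation}\label{gauss}
\omega(\bu(h),\bv;\phi)(O)=0,\quad\phi\in\F_c(O).
\end{equation}

Call $\bw\in\F_{loc}(O)^{n+1}$ a \textit{null field} if the measure $\omega(\bu(h),\bw;\phi)$ itself vanishes, for every $\phi\in\F$ and every harmonic $h$ on an open subset of $O$. Let $\be_0=(1,0,\dots,0)^T$.

\begin{lemma}\label{wronski}
Let $\bv$ be an adjoint solution near $x\in V$. Then there is a harmonic function $g$ near $x$ such that $\bv-g\be_0$ is a null field near $x$.
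\end{lemma}

\textit{Proof.} Let $\bv$ be defined on $B=B(x,r)\subset V$, with $r\leq\frac14$. Put $B'=B(x,r/8)$ and $\chi_0=\chi_{x,r/4}$. The measure $\Gamma(\chi_0)$ is carried by a compact set $S_0\subset B\setminus\overline{B'}$.

\textit{Step 1: The function $g$.} Let $\mathcal K$ be the closed subspace of $\F_0(B)$ formed by the functions harmonic on $B\setminus\overline{B'}$. On $\mathcal K$, define
\[\Lambda(f)=\omega(\bu(f),\bv;\chi_0)(S_0).\]
By Lemma \ref{closed} (c), $|\bu(f)|\lesssim\|f\|_\infty\lesssim\E(f)^{1/2}$ on a fixed neighbourhood of $S_0$. By Lemma \ref{closed} (b) and (\ref{cacc}), the energy of $\bu(f)$ on $S_0$ is $\lesssim\E(f)$. So $\Lambda$ is bounded, and $\Lambda(f)=\E(f,g)$ for some $g\in\mathcal K$. Each $f\in\F_c(B')$ belongs to $\mathcal K$ and has $\Lambda(f)=0$. Hence $g$ is harmonic on $B'$. Put $\bw=\bv-g\be_0$.

\textit{Step 2: The flux through a cut.} Let $\chi\in\F_c(B')$ and $S=\supp\chi\cap\supp(1-\chi)$, so that $\Gamma(\chi)$ is carried by $S$. We show that if $h$ is harmonic merely on a neighbourhood $O\subset B'$ of $S$, then
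\begin{equation}\label{cut}
\omega(\bu(h),\bw;\chi)(S)=0.
\end{equation}
Take $\eta\in\F_c(O)$ equal to $1$ on an open set $O_0\supset S$. Define $f_1,f_2\in\F_0(B)$ by
\[\E(f_1,\varphi)=\E(\eta h,\chi\varphi),\qquad\E(f_2,\varphi)=\E(\eta h,(1-\chi)\varphi),\qquad\varphi\in\F_0(B).\]
Then $f_1+f_2=\eta h$. Since $\eta h$ is harmonic on $O_0$, the functions $f_1$ and $f_2$ are harmonic on
\[O_1=O_0\cup(B\setminus\supp\chi)\quad\text{and}\quad O_2=O_0\cup(B\setminus\supp(1-\chi)),\]
respectively. In particular $f_1\in\mathcal K$. We have $\chi_0-\chi\in\F_c(O_1)$ and $\chi\in\F_c(O_2)$. So (\ref{gauss}) gives
\[\omega(\bu(f_1),\bv;\chi)(S)=\Lambda(f_1),\qquad\omega(\bu(f_2),\bv;\chi)(S)=0.\]
Add these, and use that $\E(g,\chi\eta h)=0$. We get
\[\omega(\bu(h),\bv;\chi)(S)=\E(f_1,g)=\E(\eta h,\chi g)-\E(g,\chi\eta h)=\omega(h,g;\chi)(S).\]
This is (\ref{cut}), because the first component of $\bu(h)$ is $h$.

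\textit{Step 3: Localization.} Let $h$ be harmonic on $O\subset B'$, and let $\nu=\omega(\bu(h),\bw;\phi)$. To show $\nu=0$, we may assume $0\leq\phi\in\F_c(O)$, since locally every function in $\F$ has this form up to a constant. Then $\nu$ is finite and $|\nu|\ll\Gamma(\phi)$.

Let $0<s<t$, and suppose that $Y=\{s\leq\phi\leq t\}$ is the disjoint union of compact sets $Y'$ and $Y''$. For $\chi=((\phi\vee s)\wedge t-s)/(t-s)$, we have $S\subset Y$ and $\Gamma(\cdot,\chi)=(t-s)^{-1}1_Y\Gamma(\cdot,\phi)$. Apply (\ref{cut}) to the harmonic function that equals $h$ near $Y'$ and $0$ near $Y''$. This gives $\nu(Y')=0$.

Fix $\psi\in C(K)$ and $\varepsilon>0$. By Lemma \ref{level} and compactness, for almost every $t>0$ and all small $\delta$, the set $Y=\{|\phi-t|\leq\delta\}$ is a finite disjoint union of compact sets on each of which $\psi$ oscillates by at most $\varepsilon$. Each piece has $\nu$-measure zero, so
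\[\Big|\int_Y\psi\,d\nu\Big|\leq\varepsilon|\nu|(Y).\]
By Vitali's covering theorem, countably many disjoint such intervals $[t-\delta,t+\delta]$ cover almost all of $[0,\infty)$. By (\ref{eid}), their preimages carry $|\nu|$. Hence $|\int\psi\,d\nu|\leq\varepsilon|\nu|(O)$. As $\varepsilon$ and $\psi$ are arbitrary, $\nu=0$.\eop

\subsection{Proof of Proposition \ref{key}}
We first record how a free arc is detected.

\begin{lemma}\label{arc}
Let $O$ be a nonempty open set. If the harmonic functions on each connected open subset of $O$ form a space of dimension at most $n+1$, then $O$ contains a free arc.
\end{lemma}

\textit{Proof.} We may assume that $O$ is connected and lies in a ball $B$ of radius $\frac14$. Let $J\subset O$ be an arc, and suppose that its interior is empty. Choose disjoint connected open sets $O_1,\dots,O_{n+2}\subset O$ meeting $J$, and points $p_j\in O_j\setminus J$. Let $O'$ be the component of $O\setminus\{p_1,\dots,p_{n+2}\}$ containing $J$. Each $p_j$ is joined to $J$ by an arc in $O_j$, so $p_j\in\overline{O'}$.

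Define $g_j\in\F_0(B)$ by $\E(g_j,\varphi)=\varphi(p_j)$ for $\varphi\in\F_0(B)$. These functions are harmonic on $O'$. If $f=\sum t_jg_j$ vanishes on $O'$, then it vanishes at each $p_j$, so $\E(f)=\sum t_jf(p_j)=0$. Then $f=0$ and all $t_j=0$. This gives $n+2$ independent harmonic functions on $O'$, a contradiction.\eop

\textit{Proof of Proposition \ref{key}.} Take $V$ and $n$ from Lemma \ref{closed}. We must show that $n=0$. For $x\in V$, let $E_x\subset\mathbb R^{n+1}$ be the linear space of the values at $x$ of all null fields defined near $x$.

\textit{Claim: $E_x\neq\mathbb R^{n+1}$ for every $x\in V$.}

Otherwise, there are $n+1$ null fields that are pointwise independent on a nonempty open set $O\subset V$. Let $h$ be harmonic on a connected open set $O'\subset O$. Write $\bu(h)=M\bm c$, where $\bm c=(c_0,\dots,c_n)^T\in\F_{loc}(O')^{n+1}$. For each of these null fields $\bw$ and each $\phi\in\F$, the Leibniz rule gives
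\[0=\omega(\bu(h),\bw;\phi)-\sum_jc_j\,\omega(\bu(h_j),\bw;\phi)=\bw\cdot M\,\Gamma(\bm c,\phi).\]
So $\Gamma(c_j,\phi)=0$ for all $\phi$, and hence $\Gamma(c_j)=0$. By Lemma \ref{basic} (b), the $c_j$ are constant on $O'$, and $h=\sum c_jh_j$. By Lemma \ref{arc}, $V$ contains a free arc. This contradiction proves the Claim.

By Lemmas \ref{system} (a) and \ref{wronski}, on some small ball $B\subset V$ there are pointwise independent adjoint solutions $\bv_0,\dots,\bv_n$, and harmonic functions $g_0,\dots,g_n$, such that each $\bv_j-g_j\be_0$ is a null field. Define $\bm b\in\F_{loc}(B)^{n+1}$ by $\bm b\cdot\bv_j=g_j$, and let
\[\Pi\bv=\bv-(\bm b\cdot\bv)\be_0.\]
At each $x\in B$, the range of $\Pi$ lies in $E_x$. So $E_x+\mathbb R\be_0=\mathbb R^{n+1}$, and the Claim implies $\be_0\notin E_x$.

Let $\bv$ be an adjoint solution on an open subset of $B$. Locally, $\bv-g\be_0$ is a null field for some $g$. At each point $x$, it differs from $\Pi\bv$ by a multiple of $\be_0$ lying in $E_x$, that is, by zero. Thus $\Pi\bv$ is a null field. Since energy measures have no atoms, it follows that
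\begin{equation}\label{all}
\omega(\bu(h_j),\Pi\bv;\phi)=0\text{ on }B,\quad0\leq j\leq n,\ \phi\in\F,
\end{equation}
for each $\bv\in\F_0(B)^{n+1}$ that is an adjoint solution outside a finite set. On a compact subset of $B$, the total variation of the measure in (\ref{all}) is $\lesssim\E(\bv)^{1/2}$. By Lemma \ref{system} (b), (\ref{all}) therefore holds for all $\bv\in\F_0(B)^{n+1}$.

Apply (\ref{all}) to both $\bv$ and $\phi\bv$. The Leibniz rule gives
\[\big(\bu(h_j)\cdot\Pi\bv\big)\,\Gamma(\phi)=0\quad\text{on }B.\]
By Lemma \ref{basic} (b), each nonempty open set has positive $\Gamma(\phi)$-measure for some $\phi$. So the continuous functions $\bu(h_j)\cdot\Pi\bv$ vanish. Since $M$ is invertible, $\Pi\bv=0$ for all $\bv\in\F_0(B)^{n+1}$. But $\Pi$ leaves the last $n$ components unchanged. Hence $n=0$.\eop

\section{Proof of the rigidity theorem}
Let $U$ be a connected open set containing no free arc. Call a local operator $P$ on $U$ \textit{admissible} if each nonempty open subset of $U$ contains a nonempty open set on which $P$ has some order $k$ such that $P$ is of class $m(k)$.

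The operators in Theorem \ref{main} (a) are admissible by Lemma \ref{peetre}. By Proposition \ref{cutoff}, those in Theorem \ref{main} (b) have order $k'=\lceil(k+3)/a\rceil$ on $U$, so they are admissible if we take $m=m(k')$. It remains to show that admissible operators are polynomials in $\Delta$.

\begin{lemma}\label{divide}
If $P$ is admissible, then $P=c+P'\Delta$ for a constant $c$ and an admissible operator $P'$.
\end{lemma}

\textit{Proof.} Let $p=P1$, and let $h$ be harmonic on an open set $O\subset U$. By Proposition \ref{key}, (\ref{keyeq}) holds on a dense subset of $O$, and so on $O$. Thus $Ph=ph$ and $\Delta(ph)=h\Delta p$. For $\varphi\in\F_c(O)$, the Leibniz rule gives
\[2\int\varphi\,d\Gamma(p,h)=\E(p,h\varphi)+\E(h,p\varphi)-\E(ph,\varphi)=0.\]
So $\Gamma(p,h)=0$. By Lemma \ref{system} (b) with $Q=0$, and the absence of atoms, $\Gamma(p,f)=0$ on each small ball $B$ for all $f\in\F_0(B)$. Hence $\Gamma(p)=0$, and $p$ is a constant $c$, since $U$ is connected.

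Now $P-c$ annihilates all local harmonic functions. By (\ref{green}), each smooth $f$ is locally of the form $\Delta u$ with $u$ smooth, and $u$ is unique up to a harmonic function. So $P'f=(P-c)u$ defines a local operator of the same class as $P$, and $P=c+P'\Delta$. On a ball $B$ of radius at most $\frac14$ on which $f$ is bounded, we may take $u=-G_Bf$, and then $\|u\|_{k,B}\leq\|f\|_{k,B}$. Thus $P'$ has order $k$ wherever $P$ does, and $P'$ is admissible.\eop

\textit{Proof of Theorem \ref{main}.} Repeated use of Lemma \ref{divide} gives constants $c_0,c_1,\dots$ such that, for each $l$, the operator
\[S_l=P-\sum_{j=0}^lc_j\Delta^j\]
annihilates all local solutions of $\Delta^{l+1}f=0$.

Let $P$ have order $k$ on a nonempty open set $V$, and let $l\geq2k$. Fix $f\in C^\infty(V)$ and $x\in V$. For $B=B(x,r)$ with $r$ small, put $e=(-G_B)^{l+1}\Delta^{l+1}f$. Then $\Delta^{l+1}(f-e)=0$ on $B$. By (\ref{green}), $\sup_B|\Delta^je|\lesssim r^{l+1-j}$ for $j\leq l$, with a constant independent of $r$. Therefore
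\[|S_lf(x)|=|S_le(x)|\lesssim r^{-k}\,r^{l+1-k}+r\lesssim r.\]
Letting $r\to0$, we see that $S_l=0$ on $V$ for every $l\geq2k$.

Using one such $V$ and comparing consecutive values of $l$, we find that $c_l=0$ for all large $l$. So $q(t)=\sum_jc_jt^j$ is a polynomial, and $P=q(\Delta)$ on every open set where $P$ has finite order. The union of these sets is dense in $U$. Since $Pf$ and $q(\Delta)f$ are continuous, $P=q(\Delta)$ on $U$.\eop

\noindent\textbf{Remark.} The inequality $\theta<1$ is what closes the system in Lemma \ref{closed}, so our argument says nothing about fractals with $d_S\geq2$. The conclusion fails on $\SG\times\SG$, where the Laplacian of one factor is a local operator. We do not know whether it holds on the Menger sponge, which has topological dimension one.

\begin{thebibliography}{99}
\bibitem{BB} M.T. Barlow and R.F. Bass, \emph{Brownian motion and harmonic analysis on Sierpinski carpets}, Canad. J. Math. 51 (1999), 673--744.

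\bibitem{BBKT} M.T. Barlow, R.F. Bass, T. Kumagai and A. Teplyaev, \emph{Uniqueness of Brownian motion on Sierpi\'nski carpets}, J. Eur. Math. Soc. 12 (2010), 655--701.

\bibitem{BCK} M.T. Barlow, T. Coulhon and T. Kumagai, \emph{Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs}, Comm. Pure Appl. Math. 58 (2005), 1642--1677.

\bibitem{BST} O. Ben-Bassat, R.S. Strichartz and A. Teplyaev, \emph{What is not in the domain of the Laplacian on Sierpinski gasket type fractals}, J. Funct. Anal. 166 (1999), 197--217.

\bibitem{BS} M.S. Birman and M.Z. Solomjak, \emph{Piecewise polynomial approximations of functions of classes $W_p^\alpha$}, Mat. Sb. 73 (1967), 331--355.

\bibitem{CQ} S. Cao and H. Qiu, \emph{Sobolev spaces on p.c.f. self-similar sets: critical orders and atomic decompositions}, arXiv:1904.00342.

\bibitem{CF} Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov processes, time change, and boundary theory}, Princeton University Press, 2012.

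\bibitem{CM} T.H. Colding and W.P. Minicozzi II, \emph{Weyl type bounds for harmonic functions}, Invent. Math. 131 (1998), 257--298.

\bibitem{CR} T. Coulhon and L.G. Rogers, \emph{Sobolev algebra counterexamples}, arXiv:1605.04209.

\bibitem{D} E.B. Davies, \emph{Spectral theory and differential operators}, Cambridge University Press, 1995.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Gr} A. Grothendieck, \emph{Sur les espaces de solutions d'une classe g\'en\'erale d'\'equations aux d\'eriv\'ees partielles}, J. Analyse Math. 2 (1953), 243--280.

\bibitem{HT2} M. Hinz and A. Teplyaev, \emph{Dirac and magnetic Schr\"odinger operators on fractals}, J. Funct. Anal. 265 (2013), 2830--2854.

\bibitem{HT1} M. Hinz and A. Teplyaev, \emph{Local Dirichlet forms, Hodge theory, and the Navier--Stokes equations on topologically one-dimensional fractals}, Trans. Amer. Math. Soc. 367 (2015), 1347--1380.

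\bibitem{IRS} M. Ionescu, L.G. Rogers and R.S. Strichartz, \emph{Pseudo-differential operators on fractals and other metric measure spaces}, Rev. Mat. Iberoam. 29 (2013), 1159--1190.

\bibitem{Ki1} J. Kigami, \emph{Analysis on fractals}, Cambridge University Press, 2001.

\bibitem{Ki2} J. Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. 216 (2012), no. 1015.

\bibitem{Li} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997), 35--44.

\bibitem{N} S.B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem{Pe} J. Peetre, \emph{Une caract\'erisation abstraite des op\'erateurs diff\'erentiels}, Math. Scand. 7 (1959), 211--218; rectification, 8 (1960), 116--120.

\bibitem{RS} L.G. Rogers and R.S. Strichartz, \emph{Distribution theory on p.c.f. fractals}, J. Anal. Math. 112 (2010), 137--191.

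\bibitem{RST} L.G. Rogers, R.S. Strichartz and A. Teplyaev, \emph{Smooth bumps, a Borel theorem and partitions of smooth functions on p.c.f. fractals}, Trans. Amer. Math. Soc. 361 (2009), 1765--1790.

\bibitem{S1} R.S. Strichartz, \emph{Taylor approximations on Sierpinski gasket type fractals}, J. Funct. Anal. 174 (2000), 76--127.

\bibitem{S2} R.S. Strichartz, \emph{Function spaces on fractals}, J. Funct. Anal. 198 (2003), 43--83.

\bibitem{S3} R.S. Strichartz, \emph{Differential equations on fractals: a tutorial}, Princeton University Press, 2006.

\bibitem{T} A. Teplyaev, \emph{Gradients on fractals}, J. Funct. Anal. 174 (2000), 128--154.
\end{thebibliography}

\end{document}
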